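\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cA{\mathscr{A}}
\newcommand\cH{\mathscr{H}}
\newcommand\cM{\mathscr{M}}
\newcommand\cN{\mathscr{N}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fB{\mathfrak{B}}
\newcommand\fF{\mathfrak{F}}
\newcommand\fG{\mathfrak{G}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\vep{\varepsilon}
\newcommand\vp{\varphi}
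\newcommand\e{\mathrm{e}}
\newcommand\One{\mathbf{1}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\prodo[2]{\langle #1,#2\rangle}
\newcommand\gp[2]{(#1\,|\,\xi)_{#2}}

\begin{document}

\title[Half ball maximal operators]{Half ball maximal operators\\ on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalmoukis, Meda, Papageorgiou and Santagati proved that the uncentred maximal operator over half balls
on a Damek--Ricci space satisfies an $L\log L$ estimate and is bounded on $L^p$ for $p>1$, and asked for an
extension to Cartan--Hadamard manifolds. We extend their theorem to Gromov hyperbolic Cartan--Hadamard
manifolds with curvature bounded below that either are surfaces or satisfy a doubling condition, which holds
whenever the isometry group is cocompact. We obtain a stronger endpoint estimate, which applies to every
integrable function, and the exact order of the $L^p$ norm. An unrestricted extension is false: in each dimension
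$n\geq 3$ there are manifolds with curvature arbitrarily close to $-1$ on which the operator is unbounded on $L^p$
for all finite~$p$, and on symmetric spaces of higher rank it is unbounded for all $p<2$.
\end{abstract}

\maketitle

\section{Introduction} \label{s: Introduction}

Let $M$ be a Cartan--Hadamard manifold of dimension $n\geq 2$, with distance $d$ and Riemannian measure $\mu$;
we abbreviate $\mu(E)$ to $|E|$. Any family $\fF$ of bounded nonempty open subsets of $M$ gives rise to the
\textit{uncentred maximal operator}
$$
\cN^{\fF} f(x) := \sup_{F\in\fF,\ F\ni x}\, \frac{1}{|F|} \int_F |f| \wrt\mu .
$$

The classical choice is the family $\fB$ of all open balls $B_R(z)$. On symmetric spaces of the noncompact type,
A.~Ionescu \cite{I1,I2} proved that $\cN^{\fB}$ is bounded on $L^p$ exactly when $p>2$. The \textit{centred}
Hardy--Littlewood operator $\cM$ is of weak type $(1,1)$ on these spaces \cite{Str} and on Damek--Ricci spaces
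\cite{ADY}. In variable curvature its behaviour depends on the pinching. If the sectional curvatures lie in
$[-B^2,-A^2]$ and $0<A\leq B<2A$, then $\cM$ is bounded on $L^p$ for $p>B/A$ \cite{CMS}, whereas for $B>2A$ it may be
unbounded for all finite $p$ \cite{MPSV}.

S.~Meda and F.~Santagati \cite{MS} found that the pinching plays no role on trees once balls are replaced
by triangles: the resulting uncentred operator is bounded on $L^p$ for all $p>1$ on every locally finite tree
whose vertices have at least three neighbours. A continuous counterpart, in which triangles become half balls, was
obtained on Damek--Ricci spaces by N.~Chalmoukis, Meda, E.~Papageorgiou and Santagati
\cite[Theorem~1.1]{CMPS}. With $\fb$ the family of half balls and $\Phi(t):=t\log(2+t)$, they proved that
\begin{equation} \label{f: LlogL}
\big|\{\cN^{\fb} f>\al\}\big| \leq C \int \Phi\big(|f|/\al\big) \wrt\mu \qquad\forall \al>0,
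\end{equation}
that $\cN^{\fb}$ is bounded on $L^p$ for $p>1$, and that no Young function which is $o(\Phi)$ at infinity can take
the place of $\Phi$. They also posed the problem of extending these results to Cartan--Hadamard manifolds.
This problem is the subject of the present paper.

Fix a point $\xi$ in the boundary at infinity $M(\infty)$. For $z$ in $M$, let $\ga_z:\BR\to M$ be the unit speed
geodesic with $\ga_z(0)=z$ and $\ga_z(+\infty)=\xi$, and set
$$
T(z) := \big\{\exp_z v: \prodo{v}{\dot\ga_z(0)}<0\big\}
\qquad\hbox{and}\qquad
b_R(z) := B_R(z)\cap T(z).
$$
We write $\fb$ for the family of all \textit{half balls} $b_R(z)$, with $z$ in $M$ and $R>0$. If $M$ is a
Damek--Ricci space $NA$ and $\xi$ is the point fixed by $NA$, then this is the family of \cite{CMPS}.
We say that \textit{half balls are doubling} if there exists a constant $C$ such that
\begin{equation} \label{f: doubling}
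\big|b_{R+1}\big(\ga_z(1)\big)\big| \leq C\, |b_R(z)| \qquad\forall z\in M \quad\forall R\geq 1 .
\end{equation}
Our main result is stated in terms of the local mass $\cA f(x):=\int_{B_1(x)}|f|\wrt\mu$.

\begin{theorem} \label{t: main}
Let $M$ be a Gromov hyperbolic Cartan--Hadamard manifold with sectional curvature bounded below, and let $\xi$ be in
$M(\infty)$. Assume that either $n=2$ or half balls are doubling. Then there are positive constants $c$ and $C$ with
the following properties:
\begin{enumerate}
\item[(i)] for every $f$ in $L^1(M)$ and every $\al>0$
$$
\big|\{\cN^{\fb} f>\al\}\big| \leq C \int_M \frac{|f|}{\al}\, \log\Big(2+\frac{\cA f}{\al}\Big) \wrt\mu ;
$$
consequently \eqref{f: LlogL} holds, and $\big|\{\cN^{\fb} f>\al\}\big|\leq C\,\Phi\big(\|f\|_1/\al\big)$;
\item[(ii)] for every $p$ in $(1,\infty]$ the norm of $\cN^{\fb}$ on $L^p(M)$ lies between $c\,(p')^2$ and
$C\,(p')^2$, where $1/p+1/p'=1$;
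\item[(iii)] for every $f$ in $L^1(M)$
$$
\liminf_{\al\to 0^+}\, \frac{\al}{\log(1/\al)}\, \big|\{\cN^{\fb} f>\al\}\big| \geq c\, \|f\|_1 .
$$
In particular, \eqref{f: LlogL} fails for each Young function which is $o(\Phi)$ at infinity.
\end{enumerate}
\end{theorem}

Theorem~\ref{t: main} covers all Cartan--Hadamard surfaces of pinched negative curvature, whatever the pinching.
In higher dimensions we show (Proposition~\ref{p: uniform}) that \eqref{f: doubling} holds for every $\xi$ as soon as
\begin{equation} \label{f: uniform}
|B_R(x)| \leq C\, |B_R(y)| \qquad\forall x,y\in M\quad\forall R>0 .
\end{equation}
Thus the theorem applies, with any $\xi$, to the universal covers of closed negatively curved manifolds, to the homogeneous
manifolds of negative curvature, and to the Damek--Ricci spaces, which are nonpositively curved \cite{BTV} and
Gromov hyperbolic \cite{Kn}.

The theorem is stronger than \cite[Theorem~1.1]{CMPS} already on the hyperbolic plane. Part (i) shows that no local
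integrability beyond $L^1$ is needed, and (i) and (iii) together determine the order of the distribution function of
$\cN^{\fb}f$ as $\al\to0$ for \textit{every} integrable $f$. An analogue of the bound by $\Phi(\|f\|_1/\al)$ on
homogeneous trees is stated, without proof, in \cite[Theorem~5.1]{MS}.

The results for trees and for surfaces might suggest that \eqref{f: doubling} is superfluous. It is not. In fact, the
constant in \eqref{f: uniform} cannot be replaced by a function of $R$ tending to infinity, however slowly.

\begin{theorem} \label{t: counterexample}
Suppose that $n\geq3$, that $0<\vep<1$ and that $\om:[1,\infty)\to[1,\infty)$ is nondecreasing and unbounded.
There is an $n$-dimensional Cartan--Hadamard manifold $M$, with sectional curvatures in $[-1-\vep,-1+\vep]$, such that
\begin{enumerate}
\item[(i)] $c\,\e^{(n-1)R}\leq |B_R(x)|\leq C\,\om(R)\,\e^{(n-1)R}$ for all $x$ in $M$ and $R\geq1$;
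\item[(ii)] for every $\xi$ in $M(\infty)$ and every $p<\infty$, the operator $\cN^{\fb}$ is not of restricted weak
type $(p,p)$.
\end{enumerate}
\end{theorem}

If $\om(R)=R$, say, then $\cM$ is bounded on $L^p(M)$ for all $p>1$ on this manifold, by \cite[Theorem~1.1]{CMS}.

Gromov hyperbolicity cannot be omitted from Theorem~\ref{t: main} either. On a symmetric space of the noncompact
type the geodesic symmetries give $|B_R(z)|=2\,|b_R(z)|$. Hence \eqref{f: doubling} and \eqref{f: uniform} hold, and
$\cN^{\fb}$ is bounded on $L^p$ for $p>2$ by \cite{I2}. In higher rank the critical index is the same as for balls.

\begin{theorem} \label{t: higher rank}
Let $M$ be a symmetric space of the noncompact type and rank at least two, with the metric induced by the Killing form.
For every $\xi$ in $M(\infty)$ and every $p$ in $[1,2)$, the operator $\cN^{\fb}$ is unbounded on $L^p(M)$.
\end{theorem}

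We leave the case $p=2$ of Theorem~\ref{t: higher rank} open.

Two ideas in the proof of Theorem~\ref{t: main} come from \cite{MS,CMPS}: half balls are sorted according to the
horosphere on which they rest, and their mass decays exponentially away from that horosphere. Those papers combine
these facts with the method of A.~C\'ordoba and R.~Fefferman \cite{CF}. We use instead a truncation of $f$ at a level
that depends on the height, which is what produces $\cA f$ in (i). The explicit formulae available on $NA$ are replaced
by a double counting argument (Lemma~\ref{l: growth}).

The contrast between $n=2$ and $n\geq3$ reproduces, on horospheres, a known Euclidean phenomenon. The uncentred
maximal operator is of weak type $(1,1)$ for every Radon measure on the line, but not in the plane \cite{Sj}, and in
higher dimensions it can be unbounded for all finite $p$ (see, for instance, \cite{In}). Perturbations of the hyperbolic
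metric were used to produce counterexamples for $\cM$ in \cite{Str,MPSV}.

Section~\ref{s: CH} collects the geometric facts about half balls that we need. Theorem~\ref{t: main} is proved in
Sections~\ref{s: upper} and~\ref{s: lower}, and Theorems~\ref{t: counterexample} and~\ref{t: higher rank} in
Sections~\ref{s: counterexample} and~\ref{s: higher rank}, respectively.

The letters $c$ and $C$ stand for positive constants that may change from line to line. In
Sections~\ref{s: CH}--\ref{s: lower} they depend only on $M$ and $\xi$. We write $X\asymp Y$ when $cX\leq Y\leq CX$.

\section{Half balls in Cartan--Hadamard manifolds} \label{s: CH}

In Sections~\ref{s: CH}--\ref{s: lower}, $M$ is Gromov hyperbolic and its sectional curvatures lie in $[-\Lambda^2,0]$,
where $\Lambda>0$. We refer to \cite{BH,E} for the basic theory, in particular for the convexity of the distance between
two geodesics and of the distance from a closed convex set.

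In polar coordinates around any point, $\mathrm{d}\mu=J(t,v)\wrt t\wrt v$. The comparison theorems of G\"unther and
Bishop \cite[Chapter~III]{Ch} state that $J(t,v)\geq t^{n-1}$ and that $J(t,v)/\sinh^{n-1}(\Lambda t)$ is nonincreasing
in $t$. Therefore, with $\nu:=(n-1)\Lambda$,
\begin{gather}
c\,R^n\leq |b_R(z)|\leq |B_R(z)|\leq C\min(1,R^n)\,\e^{\nu R} \qquad\forall R>0, \label{f: volume}\\
|b_{R+1}(z)|\leq C\,|b_R(z)| \quad\hbox{and}\quad |B_{R+1}(z)|\leq C\,|B_R(z)| \qquad\forall R\geq1, \label{f: Bishop}
\end{gather}
uniformly in $z$.

Fix $o$ in $M$ and define the \textit{height}
$$
h(x):=\lim_{t\to+\infty}\big(t-d(x,\ga_o(t))\big).
$$
Then $h$ is concave, $1$-Lipschitz and of class $C^2$, and $\nabla h(z)=\dot\ga_z(0)$ (see \cite{HI}). Moreover
$h(\ga_z(t))=h(z)+t$, and $t-d(x,\ga_z(t))$ tends to $h(x)-h(z)$ as $t\to+\infty$. The level sets
$\cH_t:=\{h=t\}$ are the horospheres centred at $\xi$. For $t\geq0$ the map $x\mapsto\ga_x(t)$ is $1$-Lipschitz.

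Write $(x\,|\,y)_z:=\frac12\big(d(z,x)+d(z,y)-d(x,y)\big)$. Gromov hyperbolicity means that there is a number
$\de\geq1$ such that, whenever $0\leq t\leq (x\,|\,y)_z$, the points of the segments $[z,x]$ and $[z,y]$ at distance
$t$ from $z$ are at most $\de$ apart \cite[Proposition~III.H.1.17]{BH}. Set
$\gp{x}{z}:=\lim_{t\to+\infty}(x\,|\,\ga_z(t))_z$, so that
\begin{equation} \label{f: product}
d(z,x)=h(z)-h(x)+2\,\gp{x}{z}.
\end{equation}
From this identity we read off that
\begin{equation} \label{f: triangle}
0\leq\gp{x}{z}\leq d(z,x) \qquad\hbox{and}\qquad \gp{y}{z}\leq\gp{x}{z}+\gp{y}{x}.
\end{equation}

\begin{lemma} \label{l: geometry}
Let $x$ and $z$ be points of $M$.
\begin{enumerate}
\item[(i)] If $0\leq t\leq\gp{x}{z}$, then $d(x,\ga_z(t))\leq d(x,z)-t+\de$.
\item[(ii)] If $x$ is in $T(z)$, then $h(x)<h(z)$,
$$
\gp{x}{z}\leq\de \qquad\hbox{and}\qquad d\big(z,\ga_x(h(z)-h(x))\big)\leq3\de.
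$$
\item[(iii)] If $t>\gp{x}{z}+\de$, then $x$ is in $T(\ga_z(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k:=\gp{x}{z}$ and $\vp(t):=d(x,\ga_z(t))$. If $0\leq t<k$, then $t\leq(x\,|\,\ga_z(s))_z$ for large $s$. Hence
$\ga_z(t)$ is within $\de$ of the point of $[z,x]$ at distance $t$ from $z$. This gives (i), the case $t=k$ following by
continuity.

The function $\vp$ is convex. By the first variation formula, $x$ belongs to $T(\ga_z(t))$ if and only if
$\vp(t)>0$ and $\vp'(t)>0$.

Suppose that $x$ is in $T(z)$. Then $\vp(0)\leq\vp(k)\leq\vp(0)-k+\de$, whence $k\leq\de$. The concavity of $h$ gives
$s:=h(z)-h(x)>0$, and $\gp{z}{x}=\frac12(d(x,z)+s)\geq s$. By (i), with $x$ and $z$ interchanged, and \eqref{f: product},
$$
d(z,\ga_x(s))\leq d(x,z)-s+\de=2k+\de\leq3\de .
$$
This proves (ii). Finally, if $t>k+\de$, then
$$
\vp(t)\geq h(\ga_z(t))-h(x)=t+d(x,z)-2k>d(x,z)-k+\de\geq\vp(k).
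$$
Thus $\vp(t)>0$ and, by convexity, $\vp'(t)>0$, which is (iii).
\end{proof}

\begin{definition}
A \textit{wedge at $x$} is a subset of $T(x)$ of the form $\{\exp_x(tv): t>0,\ v\in\Sigma\}$, where $\Sigma$ is an open
subset of the unit sphere of $T_xM$ that carries at least one quarter of its measure.
\end{definition}

\begin{lemma} \label{l: growth}
Let $k\geq1$, and let $E$ and $E'$ be Borel sets. Suppose that for each $x$ in $E$ there is a wedge $\Gamma$ at $x$ such
that $\Gamma\cap B_k(x)\subset E'$. Then $k\,|E|\leq C\,|E'|$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of all pairs $(x,y)$ in $E\times E'$ such that $y$ is in $T(x)$ and $k-1<d(x,y)<k$. For $x$ in $E$,
the corresponding section of $Z$ has measure at least $c\int_{k-1}^k t^{n-1}\wrt t\geq c\,k$.

If $(x,y)$ is in $Z$, then $k-1-2\de<h(x)-h(y)<k$ by \eqref{f: product} and Lemma~\ref{l: geometry}~(ii). The last
inequality in Lemma~\ref{l: geometry}~(ii) then gives $d(x,\ga_y(k))<6\de$. Thus, for fixed $y$, the section of $Z$ has
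measure at most $C$, by \eqref{f: volume}. Now apply Tonelli's theorem.
\end{proof}

The next result, a relative of the shadow lemma of Patterson--Sullivan theory, justifies the examples listed in the
Introduction.

\begin{proposition} \label{p: uniform}
Condition \eqref{f: uniform} implies \eqref{f: doubling}, for every $\xi$. Furthermore, \eqref{f: uniform} holds if the
isometry group of $M$ acts cocompactly.
\end{proposition}

\begin{proof}
Assume \eqref{f: uniform}, and take $w$ in $M$, $R\geq1$ and $k\geq\de+1$. By Lemma~\ref{l: geometry}~(i), the set
$\{x\in B_R(w):\gp{x}{w}\geq k\}$ is contained in the (possibly empty) ball $B_{R-k+\de}(\ga_w(k))$. By
\eqref{f: uniform} and Lemma~\ref{l: growth}, applied to two concentric balls, its measure is at most
$$
C\,|B_{R-k+\de}(w)|\leq\frac{C}{k-\de}\,|B_R(w)|.
$$
Fix $k$ so that the last factor in front of $|B_R(w)|$ is at most $1/2$. Given $z$, choose $w:=\ga_z(-k-\de)$. By
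Lemma~\ref{l: geometry}~(iii), all the points $x$ of $B_R(w)$ with $\gp{x}{w}<k$ lie in $b_{R+k+\de}(z)$. Using
\eqref{f: Bishop} and \eqref{f: uniform}, we conclude that
$$
\big|b_{R+1}(\ga_z(1))\big|\leq|B_{R+2}(z)|\leq C\,|B_R(w)|\leq C\,|b_{R+k+\de}(z)|\leq C\,|b_R(z)|.
$$

If the isometry group is cocompact, then there is $D$ such that $|B_R(x)|\leq|B_{R+D}(y)|$ for all $x$, $y$ and $R$.
Now \eqref{f: uniform} follows from \eqref{f: Bishop} if $R\geq1$, and from \eqref{f: volume} otherwise.
\end{proof}

From now until the end of Section~\ref{s: lower} we assume that either $n=2$, or $n\geq3$ and \eqref{f: doubling} holds.
To treat the two cases together, we set
$$
T^*(z):=\begin{cases} T(z) & \hbox{if $n=2$,}\\ \{x:\gp{x}{z}\leq4\de\} & \hbox{if $n\geq3$.}\end{cases}
$$

\begin{lemma} \label{l: wedges}
For every $z$ in $M$,
\begin{enumerate}
\item[(i)] $|T^*(z)\cap B_R(z)|\leq C\,|b_R(z)|$ for all $R\geq1$;
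\item[(ii)] $T^*(z)$ contains a wedge at each point of $T(z)$;
\item[(iii)] if $n=2$ and $x$ is in $T(z)$, then $\ga_x(-t)$ is in $T(z)$ for all $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $n\geq3$, and fix an integer $k>5\de$. By Lemma~\ref{l: geometry}~(iii),
$T^*(z)\cap B_R(z)\subset b_{R+k}(\ga_z(k))$, and (i) follows from $k$ applications of \eqref{f: doubling}. If $x$ is in
$T(z)$, then $T(x)\subset T^*(z)$ by \eqref{f: triangle} and Lemma~\ref{l: geometry}~(ii). This gives (ii).

Now let $n=2$, in which case (i) is trivial. The set $M\setminus T(z)$ is a closed half plane bounded by a complete
geodesic, so it is convex. The distance $u$ from this set is convex on $M$, and smooth with unit gradient on
$T(z)=\{u>0\}$. Let $x$ be in $T(z)$. For $t\geq0$ we have $u(\ga_x(t))\leq d(\ga_x(t),\ga_z(t))\leq d(x,z)$. Hence the
convex function $u\circ\ga_x$ is nonincreasing on $\BR$, which proves (iii). It also shows that the angle between
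$\nabla u(x)$ and $-\nabla h(x)$ is at most $\pi/2$. Therefore the unit vectors $v$ at $x$ with
$\prodo{v}{\nabla u}>0$ and $\prodo{v}{\nabla h}<0$ form an arc of length at least $\pi/2$. For such $v$ and $t>0$,
convexity yields $u(\exp_x tv)\geq u(x)>0$, and (ii) follows.
\end{proof}

\subsection{Reduction of the problem} \label{ss: reduction}

Say that a family $\fF$ of half balls has the \textit{covering property} if every finite subfamily $\fG$ contains a
subfamily $\fG'$ such that
$$
\sum_{b\in\fG'}\One_b\leq2 \qquad\hbox{and}\qquad \Big|\bigcup_{b\in\fG}b\Big|\leq C\sum_{b\in\fG'}|b| .
$$
In this case
\begin{equation} \label{f: weak type}
\big|\{\cN^{\fF}f>\al\}\big|\leq\frac{2C}{\al}\,\|f\|_1 .
\end{equation}
Indeed, the level set is open, and each of its compact subsets is covered by finitely many members $b$ of $\fF$ with
$|b|<\al^{-1}\int_b|f|\wrt\mu$.

The family $\fb_0$ of the half balls with radius less than $1$ has the covering property. To see this, select disjoint
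members of $\fG$ greedily, in order of decreasing radius. Each member of $\fG$ lies in $B_{3R}(z)$ for some selected
$b_R(z)$, and $|B_{3R}(z)|\leq C\,|b_R(z)|$ by \eqref{f: volume}. Hence $\cN^{\fb_0}$ is of weak type $(1,1)$, and it
remains to consider the family $\fb_\infty$ of the half balls with radius at least $1$.

We call $h(z)-R$ the \textit{floor} of $b_R(z)$; it is the infimum of $h$ on $b_R(z)$. For $j$ in $\BZ$, we denote by
$\fb^j$ the family of the half balls in $\fb_\infty$ with floor in $[j,j+1)$.

\section{Proof of Theorem~\ref{t: main}~(i)--(ii)} \label{s: upper}

\subsection{Main estimate}

The core of the matter is the following bound.

\begin{theorem} \label{t: global}
For every $f$ in $L^1(M)$ and every $\al>0$
$$
\sum_{j\in\BZ}\big|\{\cN^{\fb^j}f>\al\}\big|\leq C\int_M\frac{|f|}{\al}\,\log\Big(2+\frac{\cA f}{\al}\Big)\wrt\mu .
$$
\end{theorem}

We shall derive it from Propositions~\ref{p: decay} and~\ref{p: covering} below.

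\subsection{Decay and covering properties}

A set is called \textit{separated} if the mutual distances of its points are at least $1$.

\begin{proposition} \label{p: decay}
There is $\kappa>0$ with the following property. If $b$ is a half ball in $\fb_\infty$ with floor $\ell$, and $k\geq0$,
then every separated subset of $b\cap\{h\geq\ell+k\}$ has at most $C\,\e^{-\kappa k}\,|b|$ points. Consequently
\begin{equation} \label{f: decay}
\big|b\cap\{h\geq\ell+k\}\big|\leq C\,\e^{-\kappa k}\,|b| .
\end{equation}
\end{proposition}

\begin{proof}
Let $r>0$ and $s\geq1$. By Lemma~\ref{l: wedges}, we may apply Lemma~\ref{l: growth} to $b_r(z)$ and
$T^*(z)\cap B_{r+s}(z)$, and obtain $s\,|b_r(z)|\leq C\,|b_{r+s}(z)|$. Hence there is $s_0$, independent of $z$ and $r$,
such that $2\,|b_r(z)|\leq|b_{r+s_0}(z)|$. Iterating, with $\kappa:=(\log2)/s_0$, we get
\begin{equation} \label{f: exponential}
|b_r(z)|\leq2\,\e^{-\kappa k}\,|b_{r+k}(z)| \qquad\forall r>0\quad\forall k\geq0 .
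\end{equation}

Write $b=b_R(z)$. We may assume that $k<R$, for otherwise $b\cap\{h\geq\ell+k\}$ is empty. Let $Z$ be a separated
subset of this set. By \eqref{f: product} and Lemma~\ref{l: geometry}~(ii), $d(z,x)\leq R-k+2\de$ for all $x$ in $Z$.
For each such $x$ choose a wedge $\Gamma_x$ at $x$ contained in $T^*(z)$. The sets $\Gamma_x\cap B_{1/2}(x)$ are
disjoint, have measure at least $c$, and lie in $T^*(z)\cap B_{R-k+3\de}(z)$. Lemma~\ref{l: wedges}~(i),
\eqref{f: exponential} and \eqref{f: Bishop} now give
$$
\sharp Z\leq C\,|b_{R-k+3\de}(z)|\leq C\,\e^{-\kappa k}\,|b_{R+3\de}(z)|\leq C\,\e^{-\kappa k}\,|b| .
$$
If $Z$ is maximal, then the unit balls centred at its points cover $b\cap\{h\geq\ell+k\}$, and \eqref{f: decay} follows.
\end{proof}

\begin{proposition} \label{p: covering}
The families $\fb^j$ have the covering property, with a constant independent of $j$.
\end{proposition}

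\begin{proof}
Let $\fG$ be a finite subfamily of $\fb^j$.

\textit{The case $n\geq3$.} Select a disjoint subfamily $\fG'$ greedily, in order of decreasing height of the centres.
Each $b_r(w)$ in $\fG$ shares a point $x$ with some $b_R(z)$ in $\fG'$ such that $h(w)\leq h(z)$. By
Lemma~\ref{l: geometry}~(ii), both $z$ and $w$ are within $3\de$ of the point of $\ga_x$ at their own height. Thus
$d(z,w)\leq h(z)-h(w)+6\de$, that is, $\gp{w}{z}\leq3\de$. If $y$ is in $b_r(w)$, then $\gp{y}{z}\leq4\de$ by
\eqref{f: triangle}, and $h(y)>j>h(z)-R-1$. By \eqref{f: product},
$$
b_r(w)\subset T^*(z)\cap B_{R+9\de}(z).
$$
The latter set has measure at most $C\,|b_R(z)|$, by Lemma~\ref{l: wedges}~(i) and \eqref{f: Bishop}, as required.

\textit{The case $n=2$.} Let $U$ be the union of the sets $T(z)$, as $z$ runs over the centres of the members of $\fG$,
and set $U_t:=U\cap\{h>t\}$. Each $U_t$ is bounded, because
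\begin{equation} \label{f: trigonon}
T(z)\cap\{h>t\}\subset b_{h(z)-t+2\de}(z)
\end{equation}
by \eqref{f: product} and Lemma~\ref{l: geometry}~(ii). Lemmas~\ref{l: wedges}~(ii) and~\ref{l: growth} give
$k\,|U_j|\leq C\,|U_{j-k}|$ for $k\geq1$. Fix $k$, independent of $\fG$ and $j$, such that $2\,|U_j|\leq|U_{j-k}|$.

Denote length by $\la$. Since $x\mapsto\ga_x(s)$ is $1$-Lipschitz for $s\geq0$, Lemma~\ref{l: wedges}~(iii) shows that
$\la(U\cap\cH_t)$ and $\la(T(z)\cap\cH_t)$ are nonincreasing functions of $t$. By the coarea formula,
\begin{equation} \label{f: union}
\Big|\bigcup_{b\in\fG}b\Big|\leq|U_j|\leq|U_{j-k}\setminus U_j|
=\int_{j-k}^{j}\la(U\cap\cH_t)\wrt t\leq k\,\la(U\cap\cH_{j-k}).
\end{equation}
For $b=b_R(z)$ in $\fG$, put $I_b:=T(z)\cap\cH_{j-k}$. Similarly, by \eqref{f: trigonon} and \eqref{f: Bishop},
\begin{equation} \label{f: base}
\la(I_b)\leq\int_{j-k-1}^{j-k}\la\big(T(z)\cap\cH_t\big)\wrt t\leq|b_{R+k+2+2\de}(z)|\leq C\,|b| .
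\end{equation}

The curve $\cH_{j-k}$ is homeomorphic to $\BR$, because $\cH_{j-k}\times\BR$ is homeomorphic to $M$. We \textit{claim}
that $I_b$ is an interval in it. Indeed, the restriction of $h$ to the geodesic $\partial T(z)$ is concave and has
maximum $h(z)>j-k$, so it takes the value $j-k$ at most twice. Thus $I_b$ is a relatively compact open subset of
$\cH_{j-k}$ with at most two boundary points, and the claim follows.

Choose a minimal subfamily $\fG'$ of $\fG$ such that the intervals $I_b$, $b\in\fG'$, cover $U\cap\cH_{j-k}$. Among three
intervals with a common point, one is contained in the union of the other two. Hence no point lies in three of the
chosen intervals. If $x$ is in $b$, then the point of $\ga_x$ at height $j-k$ is in $I_b$, by
Lemma~\ref{l: wedges}~(iii). Therefore no point lies in three members of $\fG'$. The required bound for the measure of
the union follows from \eqref{f: union} and \eqref{f: base}.
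\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: global}]
By homogeneity we may take $f\geq0$ and $\al=1$. Set $X_i:=\{i\leq h<i+1\}$ and, for a number $\eta>0$ to be chosen,
$$
G_j:=\bigcup_{k=0}^\infty\big\{x\in X_{j+k}:\cA f(x)>\eta\,\e^{\kappa k/2}\big\}.
$$
Let $b$ be in $\fb^j$, so that $b\subset\bigcup_{k\geq0}X_{j+k}$. Let $Z_k$ be a maximal separated subset of
$(b\cap X_{j+k})\setminus G_j$. The floor of $b$ is less than $j+1$, so Proposition~\ref{p: decay} yields
$\sharp Z_k\leq C\,\e^{-\kappa k}\,|b|$. The unit balls centred at the points of $Z_k$ cover
$(b\cap X_{j+k})\setminus G_j$. Hence
$$
\int_{b\setminus G_j}f\wrt\mu\leq\sum_{k=0}^\infty\,\sum_{x\in Z_k}\cA f(x)
\leq C\,\eta\,|b|\sum_{k=0}^\infty\e^{-\kappa k/2}.
$$
Fix $\eta$, independent of $f$, $j$ and $b$, so that the right hand side is at most $|b|/2$. Then
$\{\cN^{\fb^j}f>1\}\subset\{\cN^{\fb^j}(f\One_{G_j})>1/2\}$. By Proposition~\ref{p: covering} and \eqref{f: weak type},
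$$
\sum_{j\in\BZ}\big|\{\cN^{\fb^j}f>1\}\big|\leq C\int_M f\,\sum_{j\in\BZ}\One_{G_j}\wrt\mu .
$$
Finally, $\sum_j\One_{G_j}(x)$ is the number of integers $k\geq0$ such that $\eta\,\e^{\kappa k/2}<\cA f(x)$, which is
at most $C\log(2+\cA f(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}~(i) and of the upper bound in (ii)]
The first estimate in (i) follows from Theorem~\ref{t: global} and the weak type $(1,1)$ of $\cN^{\fb_0}$. The last one
follows from the first, because $\cA f\leq\|f\|_1$. To deduce \eqref{f: LlogL}, take $\al=1$ and note that
$|f|\log(2+\cA f)\leq\Phi(|f|)+\Phi(\cA f)$. Since $\Phi$ is convex, $\Phi(2t)\leq4\,\Phi(t)$ and $|B_1(x)|\asymp1$,
Jensen's inequality gives
$$
\int_M\Phi(\cA f)\wrt\mu\leq C\int_M\wrt\mu(x)\int_{B_1(x)}\Phi(|f|)\wrt\mu\leq C\int_M\Phi(|f|)\wrt\mu .
$$

The operator $\cN^{\fb}$ has norm $1$ on $L^\infty(M)$. Let $1<p<\infty$. We have
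$\{\cN^{\fb}f>2\al\}\subset\{\cN^{\fb}(f\One_{\{|f|>\al\}})>\al\}$, so \eqref{f: LlogL} and Tonelli's theorem yield
\begin{align*}
\|\cN^{\fb}f\|_p^p
&\leq C\,p\,2^p\int_M\wrt\mu\int_0^{|f|}\al^{p-1}\,\Phi\big(|f|/\al\big)\wrt\al\\
&=C\,p\,2^p\,\|f\|_p^p\int_1^\infty t^{-p}\log(2+t)\wrt t .
\end{align*}
The last integral is at most $(p-1)^{-1}\log3+(p-1)^{-2}$. Hence
$\|\cN^{\fb}f\|_p^p\leq C\,2^p\,(p')^2\,\|f\|_p^p$, which implies the upper bound in (ii).
\end{proof}

\section{Proof of Theorem~\ref{t: main}~(iii)} \label{s: lower}

As in \cite{MS,CMPS}, the logarithm comes from a chain of half balls with centres on one geodesic through $\xi$.
Half balls with the same radius need not have comparable volumes here, so we prescribe their floors and their volumes
instead.

Let $f$ be a nonzero function in $L^1(M)$, and choose $r\geq1$ such that $\int_{B_r(o)}|f|\wrt\mu>\|f\|_1/2$. For
$t\geq t_0:=r+\de$ and $s\geq r$, consider
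$$
b(t,s):=b_{t+s}\big(\ga_o(t)\big).
$$
This half ball has floor $-s$, and it contains $B_r(o)$ by \eqref{f: triangle} and Lemma~\ref{l: geometry}~(iii).
Its measure is continuous in $t$, by dominated convergence, and tends to infinity with $t$, by \eqref{f: volume}.

Set $V:=\|f\|_1/(2\al)$. If $\al$ is small enough and $r\leq s\leq(\log V)/(2\nu)$, then
$|b(t_0,s)|\leq C\,\e^{\nu t_0}\sqrt V<V$. Hence there is $t(s)$ such that $|b(t(s),s)|=V$. The average of $|f|$ over
$b(t(s),s)$ exceeds $\al$, so this half ball is contained in $\{\cN^{\fb}f>\al\}$.

By \eqref{f: decay} there is $k\geq1$, independent of $f$, $\al$ and $s$, such that at least half of the measure of
$b(t(s),s)$ lies in the strip $\{-s<h<-s+k\}$. The strips corresponding to $s=r,\,r+k,\,r+2k,\ldots$ are disjoint. Thus
$$
\big|\{\cN^{\fb}f>\al\}\big|\geq\frac{V}{2k}\,\Big(\frac{\log V}{2\nu}-r\Big),
$$
and the estimate in (iii) holds with $c=1/(8\nu k)$.

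Now take $f:=\One_{B_1(o)}$. If \eqref{f: LlogL} held with a Young function $\Psi$ in place of $\Phi$, then we would have
$\Psi(t)\geq c\,t\log t$ for all large $t$. This completes the proof of (iii).

The same function gives the lower bound in (ii). By (iii), there is $\al_0$ in $(0,1)$ such that, for $1<p\leq2$,
$$
\|\cN^{\fb}f\|_p^p\geq c\int_0^{\al_0}\al^{p-2}\log\frac1\al\wrt\al\geq\frac{c\,\al_0}{(p-1)^2},
$$
and $(p-1)^{-2/p}\asymp(p')^2$ in this range. For $p>2$ it suffices to note that the norm is at least $1$, because
$\cN^{\fb}\One_b\geq\One_b$ for every half ball $b$. The proof of Theorem~\ref{t: main} is complete. \qed

\section{Proof of Theorem~\ref{t: counterexample}} \label{s: counterexample}

We shall inflate the volume of hyperbolic space inside $N$ very small half spaces. These are placed so that there are
$N$ half balls, with nearby centres, each of which meets exactly one of them.

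\subsection{The manifold}

Set $m:=n-1\geq2$. Let $g_0:=y^{-2}(|\mathrm{d}x|^2+\mathrm{d}y^2)$ be the hyperbolic metric on $\BR^m\times(0,\infty)$,
with distance $d_0$, measure $\mu_0$ and balls $B^0_R(z)$. Consider the hyperbolic half spaces
$$
D(q,r):=\big\{(x,y):|x-q|^2+y^2<r^2\big\}.
$$
For each integer $N\geq4$ choose distinct unit vectors $e_1,\ldots,e_N$ in $\BR^m$. This is where we need $n\geq3$.
Since $|e_k-2e_i|>1$ for $k\neq i$, there is $r_N$ in $(0,1/N)$ such that $|e_k-2e_i|>1+3r_N$ for all $k\neq i$. Put
$q_N:=(20N,0,\ldots,0)$, $W_N:=D(q_N,6)$,
$$
D_{N,i}:=D(q_N+e_i,r_N)\qquad\hbox{and}\qquad P_{N,i}:=D(q_N+2e_i,1+2r_N).
$$
The sets $W_N$ have disjoint closures, $\overline{D_{N,i}}\subset P_{N,i}\subset W_N$, and $\overline{P_{N,i}}$ does not
meet $\overline{D_{N,k}}$ if $k\neq i$. Let $\Om$ be the complement of the union of all the sets $D_{N,i}$.

Set $L_N:=\log(1/r_N)$. Let $\eta_0$ in $(0,1/2)$ be small, and choose $\eta_N$ in $(0,\eta_0)$ such that
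\begin{equation} \label{f: eta}
\om(1/\eta_N)\geq\e^{2mL_N}.
\end{equation}
Take a smooth function $\chi_N$, with compact support in an interval $(0,s_N)$, such that
$$
0\leq\chi_N\leq\eta_N,\qquad|\chi_N'|\leq\eta_N\qquad\hbox{and}\qquad\int_0^\infty\chi_N(s)\wrt s=L_N .
$$
On $D=D_{N,i}$ we use the Fermi coordinates $(w,s)\in\partial D\times(0,\infty)$, where $s$ is the $d_0$-distance from
$\partial D$. In these coordinates $g_0=\mathrm{d}s^2+\cosh^2\!s\;g_{\partial D}$, and $g_{\partial D}$ has constant
curvature $-1$. Define
$$
g:=\big(1-\chi_N(s)\big)^2\,\mathrm{d}s^2+\cosh^2\!s\;g_{\partial D}\quad\hbox{on $D_{N,i}$},
\qquad g:=g_0\quad\hbox{on $\Om$},
$$
and let $M$ be the resulting Riemannian manifold. The sets $D_{N,i}$ form a locally finite family, so $g$ is smooth and
agrees with $g_0$ near $\Om$. Since $g_0/4\leq g\leq g_0$, the manifold $M$ is complete. Also, $d\leq d_0$ and
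$\mu_0/2\leq\mu\leq\mu_0$.

With $\tau:=\int_0^s(1-\chi_N)$ and $F(\tau):=\cosh s$, the metric on $D$ is the warped product
$\mathrm{d}\tau^2+F^2\,g_{\partial D}$. Its sectional curvatures are convex combinations of
$$
-\frac{F''}{F}=-\frac{1}{(1-\chi_N)^2}-\frac{\chi_N'\tanh s}{(1-\chi_N)^3}
$$
and
$$
-\frac{1+(F')^2}{F^2}=-\frac{1+(1-\chi_N)^{-2}\sinh^2s}{\cosh^2s}.
$$
Both quantities are $-1+O(\eta_0)$, uniformly. We fix $\eta_0$ so that they lie in $[-1-\vep,-1+\vep]$. Then $M$ is a
Cartan--Hadamard manifold with the required curvature bounds. In the rest of this section, $c$ and $C$ depend only
on $n$.

A hyperbolic hyperplane contained in $\Om$ is complete and totally geodesic for $g$ too. A geodesic of $M$ that meets
it twice is therefore contained in it, and both closed half spaces that it bounds are convex in $M$. This applies to
$\partial D_{N,i}$, $\partial P_{N,i}$ and $\partial W_N$. In particular, $\Om$ is convex for both metrics, and $d=d_0$ on
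$\Om\times\Om$.

\begin{lemma} \label{l: distances}
The distances $d$ and $d_0$ are related as follows:
\begin{enumerate}
\item[(i)] if $z$ is in $\Om$ and $z'$ is in $D_{N,i}$, then $d_0(z,z')\leq d(z,z')+L_N$;
\item[(ii)] if $R\geq1$, and $z$ and $z'$ are any points with $d(z,z')<R$, then $d_0(z,z')<R+4+m^{-1}\log\om(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the geodesic segment of $M$ from $z$ to $z'$. On $D=D_{N,i}$, the function $\tau$ is the distance in $M$
from the convex set $M\setminus D$, so it is convex along $\sigma$. If $\sigma$ meets $\Om$, it does so in a subsegment.
What remains are at most two arcs, each lying in a single $D$ and having an endpoint on $\partial D$, so $s$ is
monotone on each of them. In the situation of (i) there is just one such arc. If $\sigma$ does not meet $\Om$, then it
lies in a single $D$, and again it splits into at most two arcs on which $s$ is monotone.

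For a tangent vector $v$ at a point of $D_{N,i}$ we have $|v|_{g_0}\leq|v|_g+\chi_N(s)\,|\mathrm{d}s(v)|$ and
$|\mathrm{d}s(v)|\leq2\,|v|_g$. So, if $d(z,z')<R$, then the $g_0$-length of one of the arcs above exceeds its $g$-length
by at most $\min(L_N,2\eta_NR)$. This proves (i). The minimum is at most $2$ if $R\leq1/\eta_N$, and at most
$(2m)^{-1}\log\om(R)$ otherwise, by \eqref{f: eta}. This proves (ii).
\end{proof}

Since $d\leq d_0$, $\mu\asymp\mu_0$ and $\mu_0(B^0_R(z))\asymp\e^{mR}$ for $R\geq1$,
Theorem~\ref{t: counterexample}~(i) follows from Lemma~\ref{l: distances}~(ii).

\subsection{The test sets}

Fix any $\xi$ in $M(\infty)$.

\begin{lemma} \label{l: centres}
For all $N$, with at most one exception, and all $i$ in $\{1,\ldots,N\}$, there is a point $z_{N,i}$ of
$\partial P_{N,i}$, with $y$-coordinate at least $3/5$, such that $T(z_{N,i})=P_{N,i}$.
\end{lemma}

\begin{proof}
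The point $o:=(0,10)$ belongs to all the convex sets $M\setminus W_N$. Hence the ray $\ga_o([0,\infty))$ cannot leave a
set $W_N$ once it has entered it, and so it meets at most one of them. Suppose that it does not meet $W_N$, and write
$P:=P_{N,i}=D(q,r)$, where $1<r<3/2$.

For $t\geq0$ let $z_t$ be the point of $\overline P$ closest in $M$ to $\ga_o(t)$. The segment from $z_t$ to $\ga_o(t)$
starts along the outer normal of $\partial P$, and it reaches $\partial W_N$. Until then it stays in the convex set $\Om$,
so it is a $g_0$-geodesic. Write the $y$-coordinate of $z_t$ as $r\cos\theta$, with $0\leq\theta<\pi/2$. If $\theta>0$,
then the $g_0$-geodesic normal to $\partial P$ at $z_t$ is a half circle of radius $r\cot\theta$, whose centre is at
distance $r/\sin\theta$ from $(q,0)$. It stays within Euclidean distance $r\cot(\theta/2)$ of $(q,0)$, whereas
$\partial W_N$ is at Euclidean distance at least $4>2r$ from this point. Thus $\cot(\theta/2)\geq2$, that is,
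$\cos\theta\geq3/5$.

The points $z_t$ therefore remain in the compact set $\partial P\cap\{y\geq3/5\}$. Along a sequence $t\to\infty$ they
converge to a point $z$, and the segments converge to the ray from $z$ to $\xi$. Hence $\dot\ga_z(0)$ is the outer unit
normal to $P$. Since $\partial P$ is complete and totally geodesic, $\exp_z$ maps the tangent hyperplane onto
$\partial P$, and the inner half space onto $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: counterexample}~(ii)]
Take $N$ large and not exceptional, and omit the index $N$ from $z_{N,i}$, $P_{N,i}$ and $D_{N,i}$. For $R$ large,
depending on $N$, set
$$
b_i:=b_R(z_i)=P_i\cap B_R(z_i)\qquad\hbox{and}\qquad E:=\Om\cap\bigcup_{i=1}^N b_i .
$$
Note that $b_i\subset\Om\cup D_i$. Since $d_0(z_i,(q_N,1))\leq C$ and $d=d_0$ on $\Om\times\Om$, the set $E$ lies in a
hyperbolic ball of radius $R+C$. Thus $|E|\leq C\,\e^{mR}$. We \textit{claim} that
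\begin{equation} \label{f: claim}
|b_i\cap\Om|\asymp\e^{mR}\qquad\hbox{and}\qquad|b_i\cap D_i|\asymp\e^{mR}.
\end{equation}
Granted this, $\cN^{\fb}\One_E\geq|b_i\cap\Om|/|b_i|\geq c$ on each $b_i$. The sets $D_i$ are disjoint, so
$$
\big|\{\cN^{\fb}\One_E\geq c\}\big|\geq\sum_{i=1}^N|b_i\cap D_i|\geq c\,N\,|E| .
$$
As $N$ is arbitrarily large, $\cN^{\fb}$ is not of restricted weak type $(p,p)$ for any finite $p$.

We now prove \eqref{f: claim}. On $B^0_S(z_i)$ we have $y>\frac35\,\e^{-S}$, and
$\mathrm{d}\mu_0=y^{-m-1}\wrt x\wrt y$. Therefore
\begin{equation} \label{f: small cap}
\mu_0\big(D_i\cap B^0_S(z_i)\big)\leq C\,r_N^m\,\e^{mS}\qquad\forall S>0 .
\end{equation}
The set $b_i\cap\Om$ is obtained by removing $D_i$ from the hyperbolic half ball $P_i\cap B^0_R(z_i)$. Since $r_N<1/N$,
the first half of \eqref{f: claim} follows, for large $N$, from \eqref{f: small cap} with $S=R$. By
Lemma~\ref{l: distances}~(i) and \eqref{f: small cap} with $S=R+L_N$, we have $|b_i\cap D_i|\leq C\,\e^{mR}$.

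For the reverse inequality, consider the point $w_i:=(q_N+e_i,r_N)$ of $\partial D_i$. There is a constant $C_0$, depending
only on $n$, such that $d(z_i,w_i)\leq d_0(z_i,w_i)\leq L_N+C_0$. A point $(w,s)$ of $D_i$ with $d_0(w,w_i)<1$ and
$s>s_N$ is at distance $\tau=s-L_N$ from $w$ in $M$, hence at distance less than $s+C_0+1$ from $z_i$. Consequently, if
$R\geq s_N+C_0+2$, then
$$
|b_i\cap D_i|\geq c\int_{R-C_0-2}^{R-C_0-1}\cosh^m\!s\wrt s\geq c\,\e^{mR},
$$
and the claim is proved.
\end{proof}

\section{Proof of Theorem~\ref{t: higher rank}} \label{s: higher rank}

We use the standard structure theory of $M=G/K$, for which see \cite{E,Ka}. Let $o:=eK$ and $H_0:=\dot\ga_o(0)$. Choose a
Cartan subspace $\fa$ containing $H_0$, identify it with its dual, and choose a system $\Sigma^+$ of positive roots that
are all nonnegative at $H_0$. Denote the multiplicities by $m_\la$, and set $2\rho:=\sum_{\la\in\Sigma^+}m_\la\,\la$. Then
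$\rho(H_0)>0$, and the integration formula in polar coordinates gives
\begin{equation} \label{f: balls higher rank}
|B_R(o)|\leq C\,R^{\dim\fa}\,\e^{2|\rho|R}\qquad\forall R\geq1 .
\end{equation}

The Iwasawa group $S=NA$ acts simply transitively on $M$, and we identify $M$ with $S$. Since $S$ fixes $\xi$, left
translates of half balls are half balls. The measure $\mu$ is a left Haar measure on $S$. If $\Delta$ is the character
$\Delta(u\exp H):=\e^{2\rho(H)}$, where $u\in N$ and $H\in\fa$, then
$\mathrm{d}\mu_r:=\Delta\wrt\mu=\mathrm{d}u\wrt H$ is a right Haar measure.

Fix $p$ in $[1,2)$. We begin with the familiar device of testing an invariant operator on a power of the modular
function, cut off to a F{\o}lner set.

\begin{lemma} \label{l: Folner}
If $b$ is a half ball and $y$ is in $b$, then the norm of $\cN^{\fb}$ on $L^p(M)$ is at least $I(b,y)/2$, where
$$
I(b,y):=\frac{\Delta(y)^{-1/p}}{|b|}\int_b\Delta^{1/p}\wrt\mu .
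$$
\end{lemma}

\begin{proof}
The group $S$ is solvable, hence amenable. Therefore, for every compact set $X$ containing the identity, there is a
compact set $W$ of positive measure such that $\mu_r(WX)\leq2\,\mu_r(W)$ \cite{EG}. Take $X:=y^{-1}\overline b$ and
$f:=\Delta^{1/p}\,\One_{WX}$, so that $\|f\|_p^p\leq2\,\mu_r(W)$. For $x$ in $W$, the half ball $xy^{-1}b$ contains $x$ and
lies in $WX$. The average of $f$ over it is $\Delta(x)^{1/p}\,I(b,y)$. Hence
$\|\cN^{\fb}f\|_p^p\geq I(b,y)^p\,\mu_r(W)$.
\end{proof}

For $Y$ in $\fa$, set
$$
\rho_\pm(Y):=\sum_{\la\in\Sigma^+}m_\la\max\big(\pm\la(Y),0\big)
\quad\hbox{and}\quad
\Theta(Y):=\frac{\rho_+(Y)}{p}+\frac{\rho_-(Y)-2|\rho|}{p'} .
$$
The assumptions on the rank and on $p$ enter only in the next lemma.

\begin{lemma} \label{l: direction}
There is a regular unit vector $Y$ in $\fa$ such that $\prodo{Y}{H_0}<0$ and $\Theta(Y)>0$.
\end{lemma}

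\begin{proof}
The reflection $s_\be$ in a simple root $\be$ satisfies $s_\be\rho=\rho-(m_\be+2m_{2\be})\,\be$. Take two distinct simple
roots $\be$ and $\be'$. Then $s_\be\rho+s_{\be'}\rho$ is the sum of $m_\la\la$ over the positive roots $\la$ that are
proportional to neither $\be$ nor $\be'$. It is thus nonnegative at $H_0$, and we may assume that
$\prodo{s_\be\rho}{H_0}\geq0$.

The unit vector $Y_0:=-s_\be\rho/|\rho|$ is regular, and $\prodo{Y_0}{H_0}\leq0$. The function $\rho_++\rho_-$ is even and
invariant under the Weyl group, so $\rho_+(Y_0)+\rho_-(Y_0)=2|\rho|$. Moreover $\rho_+(Y_0)>0$, because
$\be(Y_0)=\prodo{\be}{\rho}/|\rho|>0$. Hence $\Theta(Y_0)=(1/p-1/p')\,\rho_+(Y_0)>0$. It suffices to normalise
$Y_0-\vep H_0$, with $\vep>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: higher rank}]
Let $Y$ be as in Lemma~\ref{l: direction}, set $a_t:=\exp(tY)$, and let $\zeta$ be the limit in $M(\infty)$ of $a_t\cdot o$
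as $t\to+\infty$. Let $N_\pm$ be the connected subgroup of $N$ whose Lie algebra is the sum of the root spaces with
$\la\in\Sigma^+$ and $\pm\la(Y)>0$. The set $N_-N_+$ is open in $N$, and on it the Haar measure of $N$ is the product of
Haar measures of $N_-$ and $N_+$ \cite[Theorem~8.32]{Ka}. For compact neighbourhoods $U_\pm$ of the identity in $N_\pm$, put
$$
E_t:=\big\{u_-\,a_t\,u_+\exp H: u_\pm\in U_\pm,\ H\in\fa,\ |H|\leq1\big\}.
$$

The points of $M\cup M(\infty)$ whose direction from $o$ makes an obtuse angle with $H_0$ form an open neighbourhood $O$
of $\zeta$ in the cone topology, and $O\cap M=T(o)$. The action of $G$ on $M\cup M(\infty)$ is continuous, so we can choose
$U_-$ and a neighbourhood $O'$ of $\zeta$ with $U_-\cdot O'\subset O$. The points $a_t\,u_+\exp H\cdot o$ stay at bounded
distance from $a_t\cdot o$, so they all lie in $O'$ when $t$ is large. Together with the triangle inequality, this shows
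that there is $C_0>0$ such that
$$
E_t\subset b:=b_{t+C_0}(o)
$$
for all large $t$.

Conjugation by $a_t$ multiplies the Haar measure of $N_+$ by $\e^{t\rho_+(Y)}$. Thus $\mu_r(E_t)=c\,\e^{t\rho_+(Y)}$. Also,
$\Delta\asymp\e^{t(\rho_+(Y)-\rho_-(Y))}$ on $E_t$. Hence
$$
\int_b\Delta^{1/p}\wrt\mu\geq\int_{E_t}\Delta^{-1/p'}\wrt\mu_r\geq c\,\e^{t(\rho_+(Y)/p+\rho_-(Y)/p')} .
$$
Since $\rho(H_0)>0$, the point $y:=\exp(-t\rho/|\rho|)$ belongs to $b$, and $\Delta(y)^{-1/p}=\e^{2|\rho|t/p}$. By
\eqref{f: balls higher rank},
$$
I(b,y)\geq c\,t^{-\dim\fa}\,\e^{t\,\Theta(Y)} .
$$
The right hand side tends to infinity with $t$, and Lemma~\ref{l: Folner} concludes the proof.
\end{proof}

\end{document}
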